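\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pp}[2]{(#1\,|\,#2)}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Perturbations of invariant metrics and multiplicities of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
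Let a compact Lie group $G$ act on a closed connected manifold. Guillemin and Yau asked whether the Laplace eigenspaces of a generic invariant metric are irreducible representations of $G$. We determine the generic eigenspaces for every action of cohomogeneity at least two, and for every action of cohomogeneity one with two singular orbits. They are the ranges of the minimal projections in explicit finite dimensional algebras attached to a principal orbit. This gives a necessary and sufficient condition for a positive answer. The condition holds in particular when the cohomogeneity is at least two and the principal isotropy group is trivial.
\end{abstract}

\section*{Introduction}
Let $M$ be a closed connected manifold of dimension $n\geq 2$, with a smooth action of a compact Lie group $G$. For $g$ in the space $\Met^G(M)$ of smooth invariant metrics, consider the equation
\begin{equation}\tag{$E_g$}
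\Delta_g u=\lambda u
\end{equation}
in the unknowns $(\lambda,u)\in\R\times C^\infty(M,\R)$. Every eigenspace is a real representation of $G$, and $g$ is called \emph{$G$-simple} if all of them are irreducible. In this article we find which representations occur when $g$ is generic, that is, when it belongs to a suitable residual set for the $C^\infty$ topology.

In the absence of symmetry the answer is Uhlenbeck's theorem \cite{Uh}: a generic metric has simple spectrum. Whether a generic invariant metric is $G$-simple is a question of Guillemin (see \cite{Sch}) and Yau \cite[Problem 42]{Ya}.

Zelditch \cite{Ze} answered it positively for free actions of finite groups whose real irreducible representations have degree at most $n$. The closest work to ours is that of Morozov and Shelukhin \cite{MS}, who recently settled the case of all finite groups. In positive dimension, the answer is positive for certain groups acting on themselves (Schueth \cite{Sch}; see also \cite{MG}), and for free non-transitive torus actions (Cianci, Judge, Lin and Sutton \cite{CJLS}; see \cite{JZ} for the circle). Principal bundles are also studied by Brito and Marrocos \cite{BM}, and we claim no priority for free actions. On the other hand, Petrecca and R\"oser \cite{PR} showed that the answer is negative for compact irreducible symmetric spaces of rank at least two. So the problem is to decide for which actions the answer is positive, and what replaces irreducibility for the others.

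Our scheme resembles the one used by Scala \cite{Sca} for the Seiberg--Witten equations. The metric becomes an unknown, restricted to a given submanifold of the space of metrics. The variation of the operator turns the obstruction to transversality into pointwise equations on the solutions. These are studied by splitting the symmetric tensors according to the geometry at hand. Here the submanifold is $\Met^G(M)$, and the tensors are split along the orbits.

The resulting equations go back, without symmetry, to Besson \cite{Be}. They involve only $1$-jets of eigenfunctions and do not suffice. However, if an eigenvalue cannot be split, they hold on an open set of metrics and can be differentiated again. The idea of differentiating such a quadratic relation with respect to the parameters is due to Wendl \cite{We} (see also \cite{DW}); it is used for the Laplacian by Greilhuber and Kepplinger \cite{GK}, and in \cite{MS}. We iterate it along rapidly oscillating perturbations. What is new is that \emph{each differentiation multiplies the relation by one more invariant operator of the orbit}. In the end we obtain a whole algebra of relations, and this algebra accounts exactly for the multiplicities common to all invariant metrics.

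Let $H$ be a principal isotropy group and $m=\dim M/G$ the cohomogeneity. The Casimir operator of $G$ has finite dimensional eigenspaces $F_\kappa\subset C^\infty(G/H)$. The Laplacians of all invariant metrics on $G/H$ act on $F_\kappa$. So does an open subgroup $\Gamma$ of $N(H)/H$, defined in subsection \ref{ss:charts}, which records the monodromy of the principal orbits. If $m\geq2$, take the associative algebra generated by the identity, these Laplacians and $\Gamma$. If $m=1$, take the Jordan algebra generated by the identity and the Laplacians. We call \emph{elementary} the $G$-modules isomorphic to the range of a minimal orthogonal projection in one of these algebras. We prove:

\medskip\noindent
{\bf Theorem.} {\it Suppose that $m\geq 2$, or that $m=1$ and there are two orbits of codimension at least two. For a generic invariant metric, the eigenspaces of the Laplacian are, up to isomorphism, exactly the elementary modules. If all elementary modules are irreducible, a generic invariant metric is $G$-simple. Otherwise no invariant metric is $G$-simple.}

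\medskip
The theorem covers every non-transitive action of a connected group on a simply connected manifold. We deduce a positive answer whenever $H$ is trivial and either $m\geq2$, or $m=1$ and $G$ is connected. This includes all non-transitive torus actions, free or not, and recovers the theorem of \cite{MS} on the Laplace--Beltrami operator. For $G=SO(3)$ and $m\geq 2$ we list all the exceptions. We do not treat transitive actions, and for the remaining actions of cohomogeneity one we obtain only a sufficient condition.

\section{Group actions and invariant metrics}
In this section we introduce the algebras of the theorem and write the Laplacian in a form adapted to the orbits. We assume throughout that $m\geq1$. For the slice theorem and the stratification by orbit types we refer to \cite{Br}.

\subsection{The principal orbit}
Fix an invariant measure on $G/H$, with $L^2$ product $\langle\cdot,\cdot\rangle$. The group $\Lambda=N(H)/H$ acts on functions by
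$$(r_\gamma v)(\gamma'H)=v(\gamma'\gamma H).$$
These operators are orthogonal and commute with $G$. The Lie algebra $\mf n$ of $\Lambda$ is the space of invariant vector fields on $G/H$, and it acts by skew-symmetric operators.

An invariant symmetric bivector $\eta$ on $G/H$ defines a symmetric operator $q_\eta$ by $\langle q_\eta v,w\rangle=\int\eta(dv,dw)$. The space $\mc Q$ of these operators is the span of the Laplacians of the invariant metrics on $G/H$. The $r_\gamma$ normalize $\mf n$ and $\mc Q$, so $[\mf n,\mc Q]\subset\mc Q$. We denote by $\mc A$ the unital algebra generated by $\mf n$ and $\mc Q$. It is closed under adjoints.

Fix an $\mathrm{Ad}(G)$-invariant scalar product on $\mf g$, and let $C=-\sum X_i^2$ be the Casimir operator. On $G/H$ it is the Laplacian of the normal metric. Hence its eigenspaces $F_\kappa$ are finite dimensional, and they are preserved by $\mc A$ and $\Lambda$. (If $G$ is finite, $F_0$ consists of all functions on $G/H$.) The image $\mc A_\kappa$ of $\mc A$ in $\mathrm{End}(F_\kappa)$ is closed under exponentials, so it contains $r_\gamma$ for $\gamma$ in the identity component $\Lambda_0$. A function $u$ on $M$ has \emph{level} $\kappa$ if $Cu=\kappa u$. Every eigenspace of an invariant metric is the direct sum of its parts of given level.

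\subsection{Charts and monodromy}\label{ss:charts}
Let $M^\circ$ be the set of points $y$ whose isotropy group acts on the slice trivially, or through a single reflection in a hyperplane. This is the union of the strata of codimension at most one. It is open, dense and connected. For $y\in M^\circ$ the kernel $H_y$ of the slice representation is conjugate to $H$. Set
$$P=\{y\in M^\circ \mid H_y=H\}.$$
A \emph{chart} is a local diffeomorphism
$$G/H\times U\longrightarrow M^\circ,\qquad(\gamma H,x)\longmapsto\gamma\cdot \iota(x),$$
where $U\subset\R^m$ is a ball and $\iota\colon U\to P$ is smooth. It is \emph{principal} if it is injective. By the slice theorem, there is a chart centred at every $p\in P$, and a principal one if the orbit of $p$ is principal. Moreover $P$ is a submanifold, and $\Lambda_0\cdot\iota(U)$ is open in $P$.

Fix a connected component $P_0$ of $P$, and let $\Gamma\supset\Lambda_0$ be its stabilizer in $\Lambda$. (This is a variant of the reduction of Grove and Searle \cite{GS}.) The $G$-saturations of the components of $P$ are open, and any two are equal or disjoint. Hence $G\cdot P_0=M^\circ$. To a function $u$ on $M^\circ$ we associate
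$$\hat u\colon P_0\longrightarrow C^\infty(G/H),\qquad \hat u(p)(\gamma H)=u(\gamma p),$$
and we write $\ev_p(u)=\hat u(p)$. The map $\ev_p$ is $G$-equivariant, and
\begin{equation}\label{equiv}
\hat u(\gamma p)=r_\gamma\hat u(p)\qquad(\gamma\in\Gamma).
\end{equation}
If $\gamma p=p'$ with $p,p'\in P_0$ and $\gamma\in G$, then $\gamma$ represents an element of $\Gamma$. Thus the smooth functions of level $\kappa$ on $M^\circ$ correspond exactly to the smooth maps $P_0\to F_\kappa$ satisfying (\ref{equiv}).

\begin{remark}\label{removable}
A bounded solution $v$ of $(E_g)$ on $M^\circ$ extends to a smooth solution on $M$. Indeed, the compact set $M\setminus M^\circ$ is a finite union of submanifolds of codimension at least two, so it has zero capacity. There are therefore cut-off functions $0\leq\chi_j\leq1$, vanishing near it, with $\chi_j\to1$ in $H^1$. Testing the equation against $\chi_j^2v$ bounds $\|\chi_jdv\|_{L^2}$. Hence $v\in H^1(M)$, and $v$ is a weak solution on $M$.
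\end{remark}

\subsection{Elementary modules}
Let $\mc B_\kappa\subset\mathrm{End}(F_\kappa)$ be the algebra generated by $\mc A_\kappa$ and the $r_\gamma$, $\gamma\in\Gamma$. It is spanned by the products $a\,r_\gamma$ and is closed under adjoints. Since $\Gamma\supset\Lambda_0$, it is already generated by $\mc Q$ and $\Gamma$.

\begin{definition}
If $m\geq2$, let $\mf J_\kappa$ be the space of symmetric elements of $\mc B_\kappa$. If $m=1$, let $\mf J_\kappa$ be the smallest subspace of $\mathrm{End}(F_\kappa)$ which contains $1$ and the restrictions of the elements of $\mc Q$, and is closed under squaring. A $G$-module is \emph{elementary} if it is isomorphic to $eF_\kappa$, for some $\kappa$ and some minimal nonzero projection $e\in\mf J_\kappa$.
\end{definition}

In both cases $\mf J_\kappa$ is a Jordan algebra of symmetric operators commuting with $G$. With $a$ and $b$ it contains $ab+ba$, $aba$ and the spectral projections of $a$. By induction on the rank, each of its projections is an orthogonal sum of minimal ones.

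\begin{lemma}\label{central}
Let $e\in\mf J_\kappa$ be a minimal projection. There is a projection $z\geq e$ in $\mf J_\kappa$ which commutes with $\mf J_\kappa$, and such that $e'F_\kappa\simeq eF_\kappa$ for every minimal projection $e'\leq z$.
\end{lemma}
\begin{proof}
If $e_1,e_2$ are minimal and $e_1e_2\neq0$, then $e_1e_2e_1$ is a positive multiple of $e_1$, by minimality. So $e_2$ is injective on $e_1F_\kappa$. By symmetry the two ranges are isomorphic.

Let $\mc E$ be the set of minimal projections with range isomorphic to $eF_\kappa$, and let $z$ project onto the span of their ranges. This span is the range of a finite sum of elements of $\mc E$, so $z\in\mf J_\kappa$. For every projection $\pi\in\mf J_\kappa$, conjugation by $1-2\pi$ preserves $\mc E$. Hence $z$ commutes with $\pi$, and so with $\mf J_\kappa$. Finally, a minimal $e'\leq z$ cannot be orthogonal to all of $\mc E$.
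\end{proof}

\subsection{Parametrized Laplace operators}
In a chart we regard functions as maps $U\to C^\infty(G/H)$. For an invariant metric $g$, the lift of $\partial_i$ orthogonal to the orbits is $\nabla_i=\partial_i+A_i(x)$, with $A_i(x)\in\mf n$. The dual metric is
$$g^*=g^{ij}(x)\,\nabla_i\otimes\nabla_j+\eta(x),$$
where $\eta(x)$ is dual to the metric of the orbit. We write $\bar g$ for the metric on $U$ with inverse $g^{ij}$. The volume is $\rho(x)\,dx$ times the fixed measure of $G/H$, and
\begin{equation}\label{lap}
\Delta_g=-\rho^{-1}\nabla_i\,\rho\,g^{ij}\,\nabla_j+Q(x),\qquad Q(x)=q_{\eta(x)}\in\mc Q .
\end{equation}
Thus \emph{for every invariant metric, $\Delta_g$ is a differential operator on $U$ with scalar principal part and with coefficients in the same algebra $\mc A$.}

\section{Variation of the Laplace operator}
We now compute how the solutions of $(E_g)$ move with the metric when the eigenvalue does not split.

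\subsection{Stable eigenvalues}
Let $0=\lambda_0(g)<\lambda_1(g)\leq\cdots$ be the eigenvalues, repeated according to multiplicity. The multiplicity of $\lambda_j(g)$ is an upper semicontinuous function of $g$ with values in the positive integers. It is therefore locally constant on a dense open subset of $\Met^G(M)$. We call $g$ \emph{stable} if it lies in this subset for every $j$. Stable metrics form a residual set.

Until the end of section \ref{s:split} we fix $j\geq1$ and an open set $\mc O\subset\Met^G(M)$ on which $\lambda=\lambda_j(g)$ has constant multiplicity $d$. For $g\in\mc O$, let $E$ be the eigenspace and $u=(u_1,\dots,u_d)^t$ an orthonormal basis. Let $R$ be the operator equal to $0$ on $E$ and to $(\Delta_g-\lambda)^{-1}$ on $E^\perp$. Along a smooth path in $\mc O$, the projection onto $E$ is a Riesz projection. So $\lambda$ and $u$ can be taken to depend smoothly on the parameter, with values in $\R$ and $C^\infty(M)^d$.

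\subsection{Variation of the eigenfunctions}
Given an invariant symmetric bivector $h_0$ and an invariant function $w$ on $M$, set
\begin{equation}\label{V}
V=-\di(h_0\,d\,\cdot\,)+w .
\end{equation}
The next lemma realizes all these operators, potentials included, by variations of the metric alone.

\begin{lemma}\label{first}
Let $g\in\mc O$.
\begin{enumerate}
\item[(i)] The matrix $\int_M(Vu_k)u_l$ is scalar.
\item[(ii)] There is an invariant function $\phi$ such that, along the path $g^*_\epsilon=g^*+\epsilon(h_0+\phi g^*)$,
$$\dot u=fu-RVu+\tau u .$$
Here $f$ is an invariant function, and $\tau$ is a constant matrix with $\tau+\tau^t$ scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=h_0+\phi g^*$. The logarithmic variation of the volume is $\beta=-\frac12\tr_gh$, and $\dot\Delta=-\di(h\,d\,\cdot\,)-g^*(d\beta,d\,\cdot\,)$. Set
$$f=-\tfrac12(\phi+\beta)=\tfrac14\big((n-2)\phi+\tr_gh_0\big).$$
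Since $(\Delta-\lambda)(fu)=(\Delta f)u-2g^*(df,du)$, we find
$$-\dot\Delta u=\di(h_0\,du)-(\lambda\phi+\Delta f)u+(\Delta-\lambda)(fu).$$
The operator $\lambda+\frac{n-2}{4}\Delta$ is invertible on invariant functions, because $\lambda>0$ and $n\geq2$. So we can choose $\phi$ with $\lambda\phi+\Delta f=w$. The derivative of $(E_g)$ then reads
$$(\Delta-\lambda)(\dot u-fu)=-(V-\dot\lambda)u .$$
Pairing with $E$ gives (i), and inverting $\Delta-\lambda$ gives the formula in (ii). Differentiating the orthonormality relations, we get $\tau_{kl}+\tau_{lk}=-\int(2f+\beta)u_ku_l$. This matrix is scalar by (i).
\end{proof}

\subsection{Oscillating variations}
Fix a principal chart and a nonzero linear function $t$ on $U$. Let $Z$ be its $\bar g$-gradient, and put $\nu=|dt|^2>0$ and $T=2\nabla_Z-\Delta t$.

\begin{lemma}\label{osc}
For $\zeta\in C_c^\infty(G/H\times U)$ we have, as $s\to+\infty$,
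$$R(e^{ist}\zeta)\sim e^{ist}\sum_{k\geq2}s^{-k}v_k ,$$
where
$$v_2=\nu^{-1}\zeta,\qquad v_3=i\nu^{-1}Tv_2,\qquad v_{k}=\nu^{-1}\big(iTv_{k-1}-(\Delta-\lambda)v_{k-2}\big)\quad(k\geq4).$$
The expansion may be differentiated any number of times in the space variables.
\end{lemma}
\begin{proof}
We have $e^{-ist}\Delta e^{ist}=s^2\nu-isT+\Delta$. Hence the partial sum $v$ up to $k=N$ satisfies $(\Delta-\lambda)v=e^{ist}\zeta+O(s^{l+1-N})$ in $H^l(M)$. The operator $R$ is bounded on $H^l(M)$. Moreover $R(\Delta-\lambda)v$ differs from $v$ by the projection of $v$ onto $E$, which is $O(s^{-\infty})$ by integration by parts. Since $l$ and $N$ are arbitrary, the lemma follows.
\end{proof}

\section{The question of splitting}\label{s:split}
In this section we write down the equations which obstruct the splitting of $\lambda$, and draw their consequences. We work in a fixed principal chart, independent of $g\in\mc O$. The letters $X,Y$ denote constant vector fields on $U$.

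\subsection{The obstruction equations}
Let $\sigma$ be a real symmetric traceless $d\times d$ matrix. For $d$-tuples $v,v'$ of functions in the chart, set
$$\pp{v}{v'}(x)=\sum_{k,l}\sigma_{kl}\,\langle v_k(x),v'_l(x)\rangle .$$
We extend this symmetric form complex bilinearly. It satisfies $\pp{av}{v'}=\pp{v}{a^*v'}$ for $a\in\mc A$, and $\partial_X\pp{v}{v'}=\pp{\nabla_Xv}{v'}+\pp{v}{\nabla_Xv'}$.

We say that an identity \emph{persists} if it holds on $U$ for all $g\in\mc O$ and all $\sigma$. This does not depend on the choice of orthonormal bases. Lemma \ref{first}(i)says that every $\sigma$ lies in the kernel of the adjoint of the map $V\mapsto(\int(Vu_k)u_l)$. Taking for $V$ a potential supported in the chart, and then differentiating in $x$, we obtain the persistent identities
\begin{equation}\label{start}
\pp uu=0,\qquad\pp{\nabla_Xu}{u}=0 .
\end{equation}

\begin{lemma}\label{diff}
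Let $D,D'$ be operators of the form $a\partial^\alpha$ or $a\nabla_X$, with $a\in\mc A$. Suppose that the identity $\pp{Du}{D'u}=0$ persists, and that so does $\pp{D(fu)}{D'u}+\pp{Du}{D'(fu)}=0$ for every function $f$ on $U$. Then, for every $V$ as in (\ref{V}), the tuple $v=-RVu$ satisfies
\begin{equation}\label{varied}
\pp{\dot Du}{D'u}+\pp{Du}{\dot D'u}+\pp{Dv}{D'u}+\pp{Du}{D'v}=0 .
\end{equation}
Here the dot denotes the variation of the $A_i$ in the direction $h_0$.
\end{lemma}
\begin{proof}
Differentiate the identity along the path of lemma \ref{first}. The conformal part $\phi g^*$ does not move the $A_i$. The term $fu$ contributes zero by hypothesis. The term $\tau u$ contributes $\pp{Du}{D'u}$, computed with $\tau^t\sigma+\sigma\tau$ in place of $\sigma$. This matrix is symmetric and traceless, because $\tau+\tau^t$ is scalar. So this contribution also vanishes.
\end{proof}

Equation (\ref{varied}) is linear in $V$, so we may take $V$ complex. In each application below, the hypothesis on $f$ follows from the Leibniz rule and identities already established.

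\subsection{Vertical and mixed perturbations}
Let $\varphi\in C^\infty_c(U)$, let $t$ be as in lemma \ref{osc}, and put $\psi=\varphi/\nu$. For $q\in\R\oplus\mc Q$, the \emph{vertical perturbation} is $V=-e^{ist}\varphi\,q$. It has the form (\ref{V}) with $h_0$ tangent to the orbits, so it does not move the $A_i$. By lemma \ref{osc},
\begin{equation}\label{vert}
v=e^{ist}\big(s^{-2}\psi\,qu+is^{-3}\nu^{-1}T(\psi\,qu)+O(s^{-4})\big).
\end{equation}

\begin{lemma}\label{mult}
Let $a\in\mc A$. If the identities $\pp{u}{au}=0$ and $\pp{\nabla_Xu}{au}=0$ persist for all $X$, then so does $\pp{qu}{au}=0$, for every $q\in\R\oplus\mc Q$.
\end{lemma}
\begin{proof}
For the vertical perturbation, (\ref{varied}) reads
\begin{equation}\label{vvar}
\pp{\nabla_Xv}{au}+\pp{\nabla_Xu}{av}=0 .
\end{equation}
The coefficient of $e^{ist}s^{-1}$ is $iX(t)\psi\pp{qu}{au}$, and $X$ and $\varphi$ are arbitrary.
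\end{proof}

\begin{pps}\label{words}
If $m\geq2$, the identities $\pp u{au}=0$ and $\pp{\nabla_Xu}{au}=0$ persist for all $a\in\mc A$ and all $X$.
\end{pps}
\begin{proof}
Let $\mc A^k$ be the span of the products of at most $k$ elements of $\mf n\cup\mc Q$. For $\mc A^0=\R$ the statement is (\ref{start}). Assume it for $\mc A^k$, and let $a\in\mc A^k$. We must prove it for $qa$ and $ca$, where $q\in\mc Q$ and $c\in\mf n$.

\emph{Contribution of vertical perturbations.} Lemma \ref{mult} gives $\pp{u}{qau}=\pp{qu}{au}=0$ for all $q\in\mc Q$. Now
$$\nabla_X(\psi qu)=\psi\,q\nabla_Xu+\big(X(\psi)q+\psi[A_X,q]\big)u ,$$
and the operator in parentheses has values in $\mc Q$. So the last term pairs to zero with $au$. The same holds with $Z$ in place of $X$. By (\ref{vert}), the coefficient of $e^{ist}s^{-2}$ in (\ref{vvar}) therefore gives
\begin{equation}\label{key}
\pp{\nabla_Xu}{qau}-\frac{2X(t)}{\nu}\pp{\nabla_Zu}{qau}+\pp{\nabla_Xu}{aqu}=0 .
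\end{equation}
Fix $x\in U$ and $X\neq0$. Choosing $t$ with $Z(x)=X$, we get $\pp{\nabla_Xu}{aqu}=\pp{\nabla_Xu}{qau}$ at $x$. Since $m\geq2$, we can also choose $t$ with $X(t)=0$, and we get the same equality with the opposite sign. Hence $\pp{\nabla_Xu}{qau}=0$.

\emph{Contribution of mixed perturbations.} Given $Y\neq0$, choose $t$ with $Y(t)=0$. Take $w=0$ and
$$h_0=e^{ist}\varphi\,(c\otimes\nabla_Y+\nabla_Y\otimes c).$$
Then $\dot A_X=e^{ist}\varphi\,\bar g(Y,X)\,c$. Since $Y(t)=0$,
$$-Vu=e^{ist}(2\varphi\,c\nabla_Yu+c'u),\qquad c'=\big(Y(\varphi)+\varphi\,Y(\log\rho)\big)c+\varphi[A_Y,c] .$$
The function $c'$ has values in $\mf n$ and does not depend on $s$. Thus
$$v=e^{ist}\big(s^{-2}\nu^{-1}(2\varphi\,c\nabla_Yu+c'u)+O(s^{-3})\big),$$
and (\ref{varied}) reads $\pp{\dot A_Xu}{au}+\pp{\nabla_Xv}{au}+\pp{\nabla_Xu}{av}=0$. The coefficient of $e^{ist}$, for $X=Y$, gives $\pp{cu}{au}=0$ for all $c\in\mf n$. In particular $\pp{c'u}{au}=0$. The coefficient of $e^{ist}s^{-1}$, for $X(t)\neq0$, then gives $\pp{c\nabla_Yu}{au}=0$. Since $c$ is skew-symmetric, these are the required identities.
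\end{proof}

\subsection{Scalar perturbations}
To reach the group $\Gamma$ we shall use unique continuation, for which we need derivatives of all orders.

\begin{pps}\label{jets}
If $m\geq2$, the identity $\pp{\partial^\alpha u}{a\,\partial^\beta u}=0$ persists for all $a\in\mc A$ and all multi-indices $\alpha,\beta$.
\end{pps}
\begin{proof}
We use induction on $k=|\alpha|+|\beta|$. The cases $k\leq1$ follow from proposition \ref{words}, since $\nabla_i-\partial_i$ has values in $\mc A$. Let $k\geq2$. By induction, $\pp{Du}{D'u}=0$ whenever $D$ and $D'$ have coefficients in $\mc A$ and total order less than $k$.

Differentiating the identities of order $k-1$ in $x$, we get
$$\pp{\partial^\alpha u}{a\partial^\beta u}=(-1)^{|\alpha|}\pp{u}{a\partial^{\alpha+\beta}u}\qquad\text{for }|\alpha|+|\beta|=k .$$
It is therefore enough to prove the vanishing of the symmetric form
$$K(X_1,\dots,X_k)=\pp{u}{a\,\partial_{X_1}\cdots\partial_{X_k}u}.$$
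By (\ref{lap}), $g^{ij}\partial_i\partial_ju$ is obtained from $u$ by a first order operator with coefficients in $\mc A$. Hence $K$ is traceless with respect to $\bar g$.

Let $X(t)=0$, and apply lemma \ref{diff} to $\pp{u}{a\partial_X^{k-2}u}=0$, with $V=-e^{ist}\varphi$. Since $\partial_X$ commutes with $e^{ist}$, the coefficient of $e^{ist}s^{-4}$ gives
$$\pp{v_4}{a\partial_X^{k-2}u}+\pp{u}{a\partial_X^{k-2}v_4}=0 .$$
Here $v_2=\psi u$, and $(\Delta-\lambda)(\psi u)$ is of first order in $u$. So lemma \ref{osc} gives
$$v_4=-4\psi\nu^{-2}Z^iZ^j\partial_i\partial_ju+D_1u ,$$
where $D_1$ is of first order with coefficients in $\mc A$. The equation becomes
$$-8\psi\nu^{-2}K(Z,Z,X,\dots,X)=0 .$$
At a given point, $Z$ can be any nonzero vector orthogonal to $X$. Take the trace of $K(\cdot,\cdot,X,\dots,X)$ in an orthogonal basis containing $X$. We obtain $K(X,\dots,X)=0$, and hence $K=0$.
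\end{proof}

\subsection{Cohomogeneity one}
When $m=1$ we cannot choose $X(t)=0$ in (\ref{key}), and we obtain fewer identities. Define $\mc J^0=\R$, and let $\mc J^{k+1}$ be the span of the products $qaq$ with $q\in\R\oplus\mc Q$ and $a\in\mc J^k$. These spaces increase, consist of symmetric operators, and are stable under commutators with $\mf n$.

Their union $\mc J$ contains the Jordan algebra generated by $1$ and $\mc Q$. To see this, write $a\circ b=L_ab=\frac12(ab+ba)$. By polarization, $\mc J$ is stable under $a\mapsto qaq'+q'aq$. Hence it is stable under $L_q$ and $L_{q\circ q'}$. The standard identity (see \cite[Chapter II]{FK})
$$L_{(a\circ b)\circ c}=L_aL_{b\circ c}+L_bL_{c\circ a}+L_cL_{a\circ b}-L_aL_cL_b-L_bL_cL_a$$
shows, by induction on the degree, that $\mc J$ is stable under $L_b$ for every Jordan monomial $b$ in $\mc Q$. Finally $b=L_b1$.

\begin{pps}\label{jordan}
If $m=1$, the identity $\pp u{au}=0$ persists for all $a\in\mc J$.
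\end{pps}
\begin{proof}
It holds on $\mc J^0$. Assume it on $\mc J^k$, and let $a\in\mc J^k$ and $q\in\R\oplus\mc Q$. Differentiating in $x$ gives $\pp{\nabla u}{au}=0$, because $[A,a]\in\mc J^k$. So $\pp{qu}{au}=0$ by lemma \ref{mult}.

By (\ref{lap}), $\nabla^2u$ is a combination of $u$, $\nabla u$ and $Qu$ with scalar coefficients. Hence $\pp{\nabla^2u}{au}=0$, and a second differentiation in $x$ gives $\pp{\nabla u}{a\nabla u}=0$. Apply lemma \ref{diff} to this identity, with the vertical perturbation. The coefficient of $e^{ist}s^{-1}$ gives $\pp{qu}{a\nabla u}=0$.

We now know that $\pp{u}{aqu}=0$ and $\pp{\nabla u}{aqu}=0$ persist. Lemma \ref{mult}, applied to $aq$, gives $\pp{u}{qaqu}=0$.
\end{proof}

\subsection{The obstruction on a principal orbit}
\begin{pps}\label{upper}
Let $m\geq1$ and $g\in\mc O$. All the elements of $E$ have the same level $\kappa$. If $p\in P_0$ lies on a principal orbit and $e\in\mf J_\kappa$ is a projection, then $e\circ\ev_p\colon E\to F_\kappa$ is zero or injective.
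\end{pps}
\begin{proof}
The operator $C$ has the form (\ref{V}), with $h_0=\sum X_i\otimes X_i$. It preserves $E$, so it is scalar on $E$ by lemma \ref{first}(i). We claim that
\begin{equation}\label{claim}
\pp{\hat u(p)}{b\,\hat u(p)}=0\qquad\text{for all }b\in\mf J_\kappa\text{ and all }\sigma .
\end{equation}
For $b=e$, this says that the Gram matrix of the vectors $e\hat u_k(p)$ is scalar, which is the statement.

If $m=1$, the claim is proposition \ref{jordan}. Let $m\geq2$, and define
$$\Phi\colon P_0\to\mc A_\kappa^*,\qquad\Phi(p')(a)=\pp{\hat u(p)}{a\,\hat u(p')}.$$
In any chart, (\ref{lap}) gives $g^{ij}\partial_i\partial_j\hat u=B^j\partial_j\hat u+B\hat u$, where $B^j$ and $B$ have values in $\mc A_\kappa$. Therefore
$$g^{ij}\partial_i\partial_j\Phi(a)=(\partial_j\Phi)(aB^j)+\Phi(aB).$$
This is a linear elliptic system with scalar principal part and smooth coefficients. By Aronszajn's theorem \cite{Ar}, a solution vanishing to infinite order at a point vanishes on $U$. Moreover $\Phi(\gamma p')(a)=\Phi(p')(ar_\gamma)$ for $\gamma\in\Lambda_0$, so in that case $\Phi$ vanishes on the open set $\Lambda_0\cdot\iota(U)$.

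It follows that the set of points of $P_0$ where $\Phi$ vanishes to infinite order is open and closed. By proposition \ref{jets}, in a principal chart centred at $p$, this set contains $p$. Thus $\Phi=0$. Evaluating at $\gamma p$ with $\gamma\in\Gamma$, and using (\ref{equiv}), we get $\pp{\hat u(p)}{ar_\gamma\hat u(p)}=0$. The products $ar_\gamma$ span $\mc B_\kappa$, which proves (\ref{claim}).
\end{proof}

\section{Generic eigenspaces}
\subsection{Statement of the results}
We consider two classes of actions:
\begin{enumerate}
\item[(I)] $m\geq2$;
\item[(II)] $m=1$, and there are two orbits of codimension at least two.
\end{enumerate}

\begin{theorem}\label{main}
Suppose that the action is of class (I) or (II).
\begin{enumerate}
\item[(a)] For every invariant metric, each eigenspace is a direct sum of elementary modules, and each elementary module embeds in some eigenspace.
\item[(b)] For every stable metric, hence generically, each eigenspace is elementary, and each elementary module is isomorphic to an eigenspace.
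\end{enumerate}
Consequently a generic invariant metric is $G$-simple if all elementary modules are irreducible, and no invariant metric is $G$-simple otherwise.
\end{theorem}

\begin{remark}
If $G$ is connected and $M$ is simply connected, every action with $m=1$ is of class (II). Indeed, $M$ cannot fibre over a circle, so $M/G$ is an interval. An end orbit of codimension one would be a one-sided closed hypersurface, which is also impossible.
\end{remark}

\begin{cor}\label{positive}
Let $n\geq2$ and $m\geq1$. A generic invariant metric is $G$-simple in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ is trivial and $m\geq2$;
\item[(ii)] $H$ is trivial and $G$ is connected;
\item[(iii)] $G/H$ has a $G$-simple invariant metric.
\end{enumerate}
\end{cor}

Effective actions of finite groups and of tori have trivial principal isotropy, so the corollary applies to them.

\begin{cor}\label{so3}
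Let $G=SO(3)$ and $m\geq2$. No invariant metric is $G$-simple if $H$ is tetrahedral, octahedral or icosahedral, or if $H$ is cyclic of order at least three and $\Gamma$ is connected. In all other cases a generic invariant metric is $G$-simple.
\end{cor}

In the next two subsections we exhibit the multiplicities common to all invariant metrics. There $g$ is arbitrary, and $E_{\lambda,\kappa}$ denotes the space of solutions of $(E_g)$ of level $\kappa$ with eigenvalue $\lambda$.

\subsection{Forced multiplicities in cohomogeneity at least two}
\begin{pps}\label{lowerI}
In class (I), statement (a) holds. Moreover, for each $p\in P_0$, the space $\ev_p(E_{\lambda,\kappa})$ is the range of a projection in $\mf J_\kappa$.
\end{pps}
\begin{proof}
Let $\mc C$ be the commutant of $\mc B_\kappa$ in $\mathrm{End}(F_\kappa)$. It is closed under adjoints, hence semisimple, and it contains the action of $G$. By the double commutant theorem, the $\mc C$-submodules of $F_\kappa$ are the ranges of the projections in $\mc B_\kappa$. Since $F_\kappa$ is faithful, the simple $\mc C$-modules are the $eF_\kappa$ with $e$ minimal.

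Let $S\in\mc C$ and $u\in E_{\lambda,\kappa}$. The map $S\hat u$ satisfies (\ref{equiv}), so it defines a function $Su$ on $M^\circ$. This function is bounded, because $F_\kappa$ is finite dimensional. It solves $(E_g)$, because $S$ commutes with the coefficients of (\ref{lap}). By remark \ref{removable}, $Su\in E_{\lambda,\kappa}$. Thus $E_{\lambda,\kappa}$ is a $\mc C$-module, hence a sum of elementary modules. The map $\ev_p$ is $\mc C$-linear, which proves the last assertion.

Given a minimal $e$, let $z\in\mc C$ be the central projection corresponding to the simple module $eF_\kappa$. It acts as a bounded operator on the $L^2$ functions of level $\kappa$. This operator is nonzero, as one sees on functions supported in a principal chart. It is therefore nonzero on some $E_{\lambda,\kappa}$, which then contains a copy of $eF_\kappa$.
\end{proof}

\subsection{Forced multiplicities in cohomogeneity one}
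Here we use instead the classical fact that matrix Riccati equations preserve Jordan algebras.

\begin{pps}\label{lowerII}
In class (II), statement (a) holds. Moreover, for each $\lambda$ and $\kappa$ there is $p\in P_0$, on a principal orbit, such that $\ev_p$ maps $E_{\lambda,\kappa}$ isomorphically onto the range of a projection in $\mf J_\kappa$.
\end{pps}
\begin{proof}
A normal geodesic through a point of $P_0$ gives a principal chart $G/H\times(0,\ell)\to M^\circ$ which is onto. In it,
$$\Delta=-\partial_x^2-(\rho'/\rho)\partial_x+Q(x).$$
The orbit $x=x_0$ cuts $M$ into two compact manifolds $M_-$ and $M_+$. Let $N_\pm(\lambda)\in\mathrm{End}(F_\kappa)$ be the restrictions of their Dirichlet-to-Neumann operators for $\Delta-\lambda$, with respect to the outward normals. They are meromorphic in $\lambda$. We claim that they belong to $\mf J_\kappa$ for real $\lambda$ outside the Dirichlet spectra. By analytic continuation it suffices to treat $\lambda<0$, and by symmetry to treat $N_-$.

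Let $\Psi$ be the $\mathrm{End}(F_\kappa)$-valued solution of $\Delta\Psi=\lambda\Psi$ with $\Psi(\epsilon)=0$ and $\Psi'(\epsilon)=1$. Since $\lambda<0$, the matrix $\Psi(x)$ is invertible for $x>\epsilon$. Put $\Xi=\Psi(\Psi')^{-1}$ near $\epsilon$, and $\Theta=\Psi'\Psi^{-1}$ for $x>\epsilon$. Then
$$\Xi'=1+(\rho'/\rho)\,\Xi-\Xi(Q-\lambda)\Xi,\qquad\Theta'=Q-\lambda-(\rho'/\rho)\,\Theta-\Theta^2 .$$
Both equations preserve $\mf J_\kappa$. As $\Xi(\epsilon)=0$, we have $\Xi\in\mf J_\kappa$. Hence $\Theta=\Xi^{-1}\in\mf J_\kappa$ for $x$ slightly larger than $\epsilon$, and then $\Theta(x_0)\in\mf J_\kappa$.

Now $\rho(x_0)\langle\Theta(x_0)v,v\rangle$ is the minimum of $\int_{M_-}(|du|^2-\lambda u^2)$ among the functions with boundary value $v$ which vanish for $x\leq\epsilon$. The singular orbit has zero capacity. So, as $\epsilon\to0$, this minimum tends to the one without the vanishing condition, which is $\rho(x_0)\langle N_-(\lambda)v,v\rangle$. The claim follows.

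The Dirichlet eigenvalues of $M_\pm$ are strictly monotone in $x_0$. Given $\lambda$, we can therefore choose $x_0$ so that $\lambda$ is not one of them. With $p=\iota(x_0)$, the map $\ev_p$ identifies $E_{\lambda,\kappa}$ with $\ker(N_-(\lambda)+N_+(\lambda))$. This kernel is the range of a projection $\pi\in\mf J_\kappa$, so it is a sum of elementary modules.

Finally let $e$ be minimal, and let $z$ be as in lemma \ref{central}. Since $z$ commutes with $Q(x)$, it acts on each $E_{\lambda,\kappa}$, by remark \ref{removable}. As in proposition \ref{lowerI}, it is nonzero on one of them. For the corresponding $\pi$, the product $z\pi$ is a nonzero projection in $\mf J_\kappa$. It dominates a minimal projection, whose range is isomorphic to $eF_\kappa$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Statement (a) is contained in propositions \ref{lowerI} and \ref{lowerII}. Let $g$ be stable and let $E$ be an eigenspace. If $\lambda=0$, then $E$ is a line, and it is elementary by (a).

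If $\lambda>0$, then $E=E_{\lambda,\kappa}$ for a single $\kappa$, by proposition \ref{upper}. Propositions \ref{lowerI} and \ref{lowerII} provide $p\in P_0$, on a principal orbit, with $\ev_p(E)=\pi F_\kappa$ for a nonzero projection $\pi\in\mf J_\kappa$. Choose a minimal projection $e\leq\pi$. The map $e\circ\ev_p$ has image $eF_\kappa$, so it is injective by proposition \ref{upper}. Hence $E\simeq eF_\kappa$.

Conversely, let $e'\in\mf J_\kappa$ be minimal. In class (I), $e'F_\kappa$ is a $\mc C$-submodule of some eigenspace $E$, and the isomorphism just found is $\mc C$-linear. So $E$ is a simple $\mc C$-module, and $E\simeq e'F_\kappa$. In class (II), the last paragraph of the proof of proposition \ref{lowerII} gives an eigenspace for which $e\leq\pi$ can be chosen with $eF_\kappa\simeq e'F_\kappa$. (For the line of constants, both conclusions are immediate.) This proves (b), and the last assertion follows from (a) and (b). \hfill$\Box$

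\subsection{Proof of the corollaries}
\begin{proof}[Proof of corollary \ref{positive}]
By proposition \ref{upper}, it suffices to show that each $F_\kappa$ is spanned by irreducible ranges of projections in $\mf J_\kappa$. Indeed, an eigenspace of a stable metric with $\lambda>0$ then embeds in one of these ranges.

In case (iii), take the spectral projections of the Laplacian of the given metric. In case (i), $P=M^\circ$ is connected, so $\Gamma=G$. The right translations span all the $G$-endomorphisms of $F_\kappa$, so $\mf J_\kappa$ contains the projection onto every submodule.

In case (ii) we may assume $m=1$. By the Peter--Weyl theorem, $F_\kappa\otimes\C=\bigoplus W_\mu^*\otimes W_\mu$, where $W_\mu$ is the complex irreducible module of highest weight $\mu$ and Casimir eigenvalue $\kappa$. The operators of $\mf J_\kappa$ act on the second factors. Fix one such $\mu$. Let $e$ be the projection onto the weights $\pm\mu$ for right translations. It is a polynomial in $X^2$, for a generic $X$ in the Lie algebra of the maximal torus, so $e\in\mf J_\kappa$.

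A dominant weight of $W_{\mu'}$ different from $\mu'$ has strictly smaller Casimir eigenvalue. So, in $F_\kappa$, the weights $\pm\mu$ occur only as extremal weights of $W_\mu$ and $W_\mu^*$. Hence $eF_\kappa$ is irreducible if $\mu=0$, or if $W_\mu$ is of complex or quaternionic type.

Suppose that $W_\mu=W\otimes\C$ is of real type and $\mu\neq0$. Then $eF_\kappa=W\otimes\Pi$, where $\Pi\otimes\C$ is spanned by a unit highest weight vector $v$ and its conjugate $\bar v$. For $\gamma\in G$, the operator $e\,(r_\gamma er_\gamma^{-1})\,e$ belongs to $\mf J_\kappa$. Its off-diagonal entry in the basis $v,\bar v$ is $2\langle\gamma v,v\rangle\langle\gamma\bar v,v\rangle$. Both factors are nonzero real analytic functions on the connected group $G$. So for some $\gamma$ this operator is not scalar on $\Pi$, and it splits $e$ into two projections with irreducible range.

In every case we have found a projection in $\mf J_\kappa$ with irreducible range in the isotypic component determined by $\mu$. This component is irreducible under $G\times G$. It is therefore spanned by the ranges of the conjugates of that projection by the $r_\gamma$, which also lie in $\mf J_\kappa$.
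\end{proof}

\begin{proof}[Proof of corollary \ref{so3}]
Here $F_\kappa=W_l\otimes W_l^H$, where $W_l$ is the real irreducible module of dimension $2l+1$, and $\mc B_\kappa$ acts on $W_l^H$. By theorem \ref{main} and proposition \ref{upper}, the answer is positive if each $W_l^H$ is spanned by ranges of rank one projections in $\mc B_\kappa$. It is negative if some minimal projection has larger rank.

If $\dim H>0$, then $\dim W_l^H\leq1$. The case of trivial $H$ is corollary \ref{positive}. For the three polyhedral groups, $\mf n=0$, $\mc Q=\R C$ and $|\Lambda|\leq2$. So $\dim\mc B_\kappa\leq2$, while $\dim W_l^H$ is unbounded, and the answer is negative.

In the remaining cases, let $X_3$ generate the rotations about the main axis of $H$. Then $X_3^2\in\mc Q$, so $\mc B_\kappa$ contains the projection $e_k$ onto the weights $\pm k$ in $W_l^H$. If $H$ is dihedral, these projections have rank at most one. If $H$ is cyclic, $e_0$ has rank one and the other nonzero $e_k$ have rank two.

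For $H=\Z_2$, the operator $q=X_1^2-X_2^2$ lies in $\mc Q$. For even $k\leq l$, the product $b=e_kqe_{k-2}\cdots qe_0$ has rank one, so $bb^*$ splits $e_k$.

For $H=\Z_N$ with $N\geq3$, we have $\Lambda=O(2)/\Z_N$, $\mf n=\R X_3$ and $\mc Q=\R C+\R X_3^2$. If $\Gamma$ is connected, $\mc B_\kappa$ consists of the polynomials in $X_3$, and $e_N$ is minimal of rank two for $l\geq N$. Otherwise $\Gamma$ contains a half-turn about a perpendicular axis. It acts as a reflection on the range of each nonzero $e_k$ with $k>0$, and so splits it.
\end{proof}

\end{document}
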